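\documentclass[12pt]{article}
\title{Groups interpretable in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\pCF}{p\mathrm{CF}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\sq}{\subseteq}
\newcommand{\dfg}{\textit{dfg}}
\newcommand{\fsg}{\textit{fsg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
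\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group interpretable in a $p$-adically closed field, or more generally in a $P$-minimal field with definable Skolem functions. We show that $G$ has an interpretable subgroup $H$ with definable $f$-generics (\dfg) such that $G/H$ is definably compact. The subgroup can be taken normal exactly when $G$ is definably amenable, and then $G/H$ has finitely satisfiable generics (\fsg). This was known for definable groups. The case of abelian interpretable groups was conjectured by Johnson and Yao. We deduce that $G^0=G^{00}$ for all groups interpretable in $\Qp$. We also show that the decomposition fails in a dp-minimal distal expansion of a $p$-adically closed field, which answers a question of Pillay and Yao.
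\end{abstract}

\section{Introduction}
This paper concerns the structure of groups interpretable in $p$-adically closed fields. A group has \dfg{} if it carries a definable global type whose orbit under left translation is bounded. It has \fsg{} if it carries a global type all of whose left translates are finitely satisfiable in one small model.

Fix a complete $P$-minimal theory $T$ with definable Skolem functions in the field sort. Examples are $\pCF=\operatorname{Th}(\Qp)$, the theories of finite extensions of $\Qp$, and their subanalytic expansions. Interpretable groups carry a canonical topology (Proposition~\ref{top}), to which ``definably compact'' refers. Our main result is the following.

\begin{theorem}\label{th1}
Let $G$ be a group interpretable in a model $M$ of $T$.
\begin{enumerate}
\item There is an $M$-interpretable \dfg{} subgroup $H\sq G$ such that $G/H$ is definably compact. If $L\sq G$ is any interpretable \dfg{} subgroup, then $L^0$ lies in a conjugate of $H$. The group $H^0$ is unique up to conjugacy.
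\item The following are equivalent:
\begin{enumerate}
\item $G$ is definably amenable;
\item $H^0$ is normal in $G$;
\item there is an $M$-interpretable short exact sequence
\[1\to L\to G\to C\to 1\]
in which $L$ has \dfg{} and $C$ is a definably compact \fsg{} group.
\end{enumerate}
\item $G$ has \fsg{} if and only if it is definably compact.
\end{enumerate}
\end{theorem}

The o-minimal prototype of the decomposition in (2) is due to Conversano and Pillay \cite{CP}. Johnson and Yao proved it for abelian definable groups in $\pCF$ \cite[Theorem~1.1]{JY}. Pillay, Yao and Zhang then obtained (1) and (2) for all definable groups in $\pCF$ \cite{PYZ}, and Zhang proved (1)--(3) for definable groups in our theories $T$ \cite{Zhang}. Part (3) for interpretable groups in $\pCF$ is due to Johnson \cite{Jtop}.

What is new is that $G$ may be interpretable. The arguments of \cite{PYZ,Zhang} pass through linear groups. This route is not available for imaginaries: the value group and $\Qp/\Zz_p$ are infinite groups of dimension $0$, about which the adjoint representation says nothing. Our proof uses no algebraic groups, and it does not rely on the definable or the abelian case.

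Johnson and Yao constructed a chain of \dfg{} subgroups in any abelian group interpretable in $\pCF$. They conjectured that it terminates and so yields a decomposition \cite[Conjecture~5.14]{JY}. The first part of the next theorem confirms this.

\begin{theorem}\label{th2}
Let $G$, $M$ and $H$ be as in Theorem~\ref{th1}.
\begin{enumerate}
\item If $Y_0\sq\cdots\sq Y_k$ are interpretable \dfg{} subgroups of $G$, each of infinite index in the next, then $k\le\dpr(H)<\infty$.
\item If the underlying field of $M$ is a finite extension of $\Qp$, then $G^0=G^{00}$.
\end{enumerate}
\end{theorem}

Part (2) was known for groups definable in $\Qp$ \cite{JY,JY3}. Finally, \cite[Question~1.19]{PY} asks if the decomposition holds for definably amenable groups in all distal theories. It does not.

\begin{theorem}\label{th3}
Some dp-minimal distal expansion of a $p$-adically closed field defines an abelian group which does not have \fsg{} and has no non-trivial definable \dfg{} subgroup.
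\end{theorem}

\subsection{Outline}
Section~\ref{tools} collects tools, and Section~\ref{main} proves Theorem~\ref{th1}(1). The subgroup $H$ comes from the $\mu$-stabilizer of a definable type, in the sense of Peterzil and Starchenko \cite{PS}. Johnson and Yao \cite{JY1} used such stabilizers for a single curve, and bounded the gaps in the curve by dp-rank. We instead multiply curves together until finiteness of dp-rank forces a form of almost periodicity. NIP makes the almost periodicity uniform, and this makes the stabilizer cocompact.

Section~\ref{amen} completes the proof of Theorem~\ref{th1}. Theorems~\ref{th2} and~\ref{th3} are proved in Sections~\ref{cons} and~\ref{distal}. Appendix~\ref{apptop} constructs the topology, and Appendix~\ref{appcount} proves a pigeonhole principle needed for Theorem~\ref{th1}(3).

\subsection{Notation and conventions}
From now on, ``definable'' means definable with parameters in $\Mm^\eq$, where $\Mm$ is a monster model of $T$. We write $K$, $\Oo$, $v$ and $\Gamma$ for its field, valuation ring, valuation and value group. Tuples from $K$ are \emph{real}. Global types are realized in an $|\Mm|^+$-saturated and strongly $|\Mm|^+$-homogeneous $\Mm'\succ\Mm$. A definable set $X$ is identified with $X(\Mm)$, but for $a$ in $\Mm'$ we write $a\in X$ for $a\in X(\Mm')$. The frontier of $X$ is $\partial X=\overline X\setminus X$.

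A \emph{cube} of radius $\gamma\in\Gamma$ in $K^m$ is a product of balls $\{x:v(x-c_i)\ge\gamma\}$. Its \emph{children} are its finitely many subcubes of radius $\gamma+1$. Its \emph{descendants} are obtained by passing to a child finitely many times.

A definable topological space is \emph{definably compact} if every downward directed definable family of non-empty closed sets has a common point. This property passes to closed definable subsets and to continuous definable images. See \cite{guide} for dp-rank, ict-patterns, $G^0$ and $G^{00}$.

The stabilizer of a definable type is an intersection of definable subgroups. So a group $L$ has \dfg{} if and only if some definable type on $L$ is left $L^0$-invariant. After a right translation, such a type concentrates on $L^0$. In particular, \dfg{} passes to definable subgroups of finite index.

\section{Tools}\label{tools}
\subsection{$P$-minimal fields}
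\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item $T$ is dp-minimal and dp-rank is subadditive \cite{guide}. So a definable image of $K^n$ has dp-rank at most $n$.
\item In the sort $K$, $\acl$ has exchange and $\exists^\infty$ is eliminated \cite{HM}. For non-empty definable $X\sq K^m$ we have $\dim\partial X<\dim X$ \cite{CDL}.
\item Definable subsets of $\Gamma^k$ are definable in $(\Gamma,+,<)$ \cite{Cl}. In particular, a non-empty definable subset of $\Gamma$ which is bounded below has a minimum.
\item Definable subsets of $K\times\Gamma^k$ are definable in the pure valued field \cite{CD}. In particular, for definable $h:K^\times\to\Gamma$ there is $m<\omega$ with $h(x)\le m\,v(x)$ for all $x$ near $0$.
\item Closed bounded definable subsets of $K^m$ are definably compact \cite{CD}, \cite[Proposition~2.6]{Jdiff}.
\item A definable subset of $K^m$ which does not divide over a model $M$ does not fork over $M$ \cite{CK}, and so belongs to an $M$-definable global type \cite[Theorem~5, Proposition~7]{SS}.
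\end{enumerate}
\end{fact}

The next lemma is a definable form of K\"onig's lemma; compare \cite[\S2]{Jdiff}.

\begin{lemma}\label{konig}
Let $\mathcal Q$ be a definable family of subcubes of a cube $Q_0$, closed under passing to larger subcubes of $Q_0$. Suppose that the radii of its members are cofinal in $\Gamma$. Then there is $c\in Q_0$ such that every subcube of $Q_0$ containing $c$ is in $\mathcal Q$. The radii are cofinal if $\mathcal Q\ne\varnothing$ and every member has a child in $\mathcal Q$.
\end{lemma}
\begin{proof}
For large $\gamma$, the union of the members of radius $\gamma$ is closed, bounded and non-empty, and it decreases with $\gamma$. Take $c$ in the intersection. The last sentence follows from Fact~\ref{facts}(3).
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~9]{Zhang}}]\label{cube}
Let $Q\sq K^m$ be a cube. If finitely many $\Mm'$-definable sets cover $Q(\Mm')$, then one of them contains $Q'(\Mm')$ for some descendant $Q'$ of $Q$.
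\end{lemma}
\begin{proof}
Suppose $m=1$. By $P$-minimality and cell decomposition \cite{Denef}, there are a finite set $C\sq K(\Mm')$ and $k<\omega$ such that none of the given sets cuts a ball whose $k$th ancestor misses $C$. Choose a descendant of $Q$ missing $C$ and go down $k$ more steps.

In general write $Q=Q_1\times B$, with $B$ a ball. For each $x\in Q_1(\Mm')$, one of the given sets $X$ contains $\{x\}\times B'(\Mm')$ for some descendant $B'$ of $B$. By saturation, finitely many pairs $(X,B')$ suffice. They give a finite definable cover of $Q_1(\Mm')$. Apply induction to this cover, and shrink to a common radius.
\end{proof}

Let $r(x)$ say that $v(x)>\Gamma$ and that $x$ is a non-zero $m$th power for every $m$. Near $0$, a definable subset of $K^\times$ is a union of cosets of the $m$th powers, with $m$ uniform in families. Thus $r$ is a complete $\varnothing$-definable global type. Let $r_n=\tp(\tau_1,\ldots,\tau_n/\Mm)$, where $\tau_{i+1}\models r|\Mm\tau_1\ldots\tau_i$. For $m\ge1$ and $\gamma\ge0$, let $C_{m,\gamma}\in r_n$ be the set of $n$-tuples of non-zero $m$th powers such that
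\[v(x_1)\ge\gamma,\qquad v(x_{i+1})\ge m\,v(x_i)\quad(1\le i<n).\]
These sets shrink when $\gamma$ increases or $m$ is replaced by a multiple.

\begin{lemma}\label{basis}
Every $X\in r_n$ contains some $C_{m,\gamma}$.
\end{lemma}
\begin{proof}
This is clear for $n\le1$, so let $n\ge2$. By Skolem functions, each $N_i=\dcl(\Mm\tau_1\ldots\tau_i)$ is a model. For some $m$ and some $\delta\in\Gamma(N_{n-1})$, the fiber of $X$ over $(\tau_1,\ldots,\tau_{n-1})$ contains all non-zero $m$th powers of valuation at least $\delta$. By Fact~\ref{facts}(4) over $N_{n-2}$, we may take $\delta=m\,v(\tau_{n-1})$ after replacing $m$ by a multiple. This property of the fiber is a formula in $r_{n-1}$, and induction applies to it.
\end{proof}

\subsection{Topology and limits}
For $\pCF$, the topology below is the admissible topology of \cite{Jtop}. It is constructed for general $T$ in Appendix~\ref{apptop}.

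\begin{proposition}\label{top}
Every definable group $G$ has a canonical Hausdorff group topology. If $G$ is defined over a model $M$, the following hold.
\begin{enumerate}
\item Some $M$-definable family of open subgroups, called \emph{basic}, is a neighborhood basis of $1$.
\item $G$ is the union of an increasing $M$-definable family $(V_t)_{t\in\Gamma_{\ge0}}$ such that $V_0$ is an open subgroup and $V_t=V_t^{-1}=V_0V_tV_0$. Each $V_t$ is the image of a closed bounded definable subset of some $K^m$ under a continuous definable map.
\item There is a continuous open definable map from a cube to $G$.
\item Definable subgroups are closed. The canonical topologies on definable subgroups and quotient groups are the subspace and quotient topologies.
\end{enumerate}
\end{proposition}

Fix $G$, a small model $M$, and these families until the end of Section~\ref{cons}. A subset of $G$ is \emph{bounded} if it lies in some $V_t$. The $V_t$ are open and definably compact. So definably compact sets are bounded, and hence products of bounded sets are bounded.

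A set $Y\sq G$ is \emph{syndetic} if $V_tY=G$ for some $t$, or equivalently, if $Y$ meets $V_tg$ for all $g\in G$. A definable subgroup $H$ is syndetic if and only if $G/H$ is definably compact, because the images of the $V_t$ form an increasing cover of $G/H$ by definably compact open sets. By (4), a subset of a definable subgroup $L$ is bounded in $L$ if and only if it is bounded in $G$. So a subgroup $E\sq L$ is syndetic in $L$ if and only if $L\sq V_tE$ for some $t$.

Let $\mu=\mu_G$ be the intersection of the groups $U(\Mm')$, for $U$ a basic subgroup over $\Mm$. It is normalized by $G$. If $Y$ is closed and definable, then $G\cap\mu Y(\Mm')=Y$.

\begin{lemma}\label{homog}
Let $O\sq G$ be non-empty and open. If finitely many $\Mm'$-definable sets cover $G(\Mm')$, then one of them contains $O'(\Mm')$ for some non-empty open definable $O'\sq O$. In particular, a finite union of definable sets with empty interior has empty interior.
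\end{lemma}
\begin{proof}
Translate and restrict the map of Proposition~\ref{top}(3) so that its image is in $O$. Pull back the cover and use Lemma~\ref{cube}.
\end{proof}

\begin{lemma}\label{limit}
Let $a\in G(\Mm')$ have a definable type over $\Mm$, and let $Z\sq G$ be definable. If $a\in V_tZ$, then $a\in\mu kZ$ for some $k\in V_t$.
\end{lemma}
\begin{proof}
Take a continuous definable surjection $\pi:D\to V_t$, with $D$ closed in a cube $Q_0$. Lemma~\ref{konig} applies to the family of cubes $Q\sq Q_0$ with $a\in\pi(D\cap Q)Z$. The resulting point $c$ is in $\overline D=D$. Put $k=\pi(c)$. By continuity, $a\in UkZ$ for every basic $U$. By saturation, $a\in\mu kZ$.
\end{proof}

\begin{lemma}\label{points}
Let $t\in\Gamma(M)$. A closed definable set $X\sq V_t$ which does not divide over $M$ meets $G(M)$.
\end{lemma}
\begin{proof}
Take $\pi:D\to V_t$ as above, defined over $M$. The set $\pi^{-1}(X)$ does not divide over $M$. So Fact~\ref{facts}(6) gives an $M$-definable type on it, and hence one on $X$. By Lemma~\ref{limit} with $Z=\{1\}$, the latter type converges to a point $k\in\overline X=X$. The limit is unique, so it is fixed by $\Aut(\Mm/M)$ and lies in $G(M)$.
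\end{proof}

The following fixed point argument is used for definable groups in \cite{PYZ}.

\begin{lemma}\label{fix}
Let $H\sq G$ be a syndetic definable subgroup.
\begin{enumerate}
\item Any definable type $q$ on $G$ concentrates on $\mu kH$ for a unique coset $kH\in G/H$. The stabilizer of $q$ lies in $kHk^{-1}$.
\item If $L\sq G$ is a definable \dfg{} subgroup, then $L^0$ lies in a conjugate of $H$. In particular, if $G$ has \dfg{} then $H$ has finite index.
\item If $H$ has \dfg{} and $L$ is a syndetic definable subgroup with $L^0\sq H$, then $L^0=H^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coset in (1) exists by Lemma~\ref{limit}, and it is unique because cosets of $H$ are closed. If $gq=q$, uniqueness gives $gkH=kH$. For (2), apply (1) to an $L^0$-invariant definable type. In (3), $L\cap H$ has finite index in $L$. So it is syndetic in $G$, and hence in $H$. By (2) it has finite index in $H$ as well.
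\end{proof}

\section{A cocompact \dfg{} subgroup}\label{main}
\subsection{Scales}
For non-empty definable $Z\sq G$, put $d_Z(x)=\min\{t\ge0:x\in V_tZ\}$. We consider ict-patterns built from these functions which survive multiplication by a given bounded set.

\begin{definition}
Non-empty definable sets $Z_1,\ldots,Z_n\sq G$ \emph{spread} a set $X\sq G$ if the following holds for all $s\in\Gamma_{\ge0}$ and $\ell<\omega$. There are intervals $I_{i,j}\sq\Gamma$ for $1\le i\le n$ and $j<\ell$, pairwise disjoint for each fixed $i$, and points $x_\eta\in X$ for $\eta\in\ell^n$, such that
\[d_{Z_i}(V_sx_\eta)\sq I_{i,\eta(i)}\quad\text{for all $i$ and $\eta$.}\]
A global type on $G$ \emph{has $n$ scales} if some $Z_1,\ldots,Z_n$ spread all of its members.
\end{definition}

\begin{remark}\label{spread}
By compactness, a definable set spread by $n$ sets has dp-rank at least $n$. If $Z_1,\ldots,Z_n$ spread some set, then they spread every syndetic set $Y$. Indeed, suppose $V_tY=G$. Take a pattern for some $s'$ with $V_sV_t\sq V_{s'}$, and replace each $x_\eta$ by a point of $Y\cap V_tx_\eta$.
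\end{remark}

For definable types $q,p$ on $G$, let $q*p=\tp(ba/\Mm)$, where $b\models q$ and $a\models p|\Mm b$. This type is definable, and $X\in q*p$ if and only if $\{g:X\in gp\}\in q$.

\begin{lemma}\label{step}
Let $p$ be a definable type with $n$ scales. Let $Z$ be a definable set such that
\[\delta(g)=\min\{t\ge0:V_tZ\in gp\}\]
exists for every $g\in G$. Let $q$ be a definable type containing $\delta(x)>t$ for all $t\in\Gamma$. Then $q*p$ has $n+1$ scales.
\end{lemma}
\begin{proof}
Let $Z_1,\ldots,Z_n$ spread the members of $p$, and let $a\models p$. Fix $X\in q*p$, $s$ and $\ell$.

For each $g\in G$, the function $d_Z$ is bounded on $V_s(\Mm')ga$ by an element of $\Gamma$, since $V_sV_{\delta(g)}$ is bounded. On the other hand, if $V_sV_t\sq V_{t'}$ and $\delta(g)>t'$, then $d_Z>t$ on $V_s(\Mm')ga$. The function $\delta$ is unbounded on $\{g:X\in gp\}$, because this set is in $q$. So we can successively choose $g_0,\ldots,g_{\ell-1}\in G$ and disjoint intervals $J_0<\cdots<J_{\ell-1}$ with endpoints in $\Gamma$, such that $a$ lies in
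\[X'=\{x: g_jx\in X\text{ and }d_Z(V_sg_jx)\sq J_j\text{ for all }j<\ell\}.\]
Choose $s'$ with $V_sg_j\sq V_{s'}$ for all $j$. As $X'\in p$, there is a pattern $(I_{i,j}),(x_\eta)$ in $X'$ for $s'$ and $\ell$. The points $g_jx_\eta$ lie in $X$ and satisfy
\[d_Z(V_sg_jx_\eta)\sq J_j,\qquad d_{Z_i}(V_sg_jx_\eta)\sq I_{i,\eta(i)}.\]
Thus $Z,Z_1,\ldots,Z_n$ spread $X$.
\end{proof}

\subsection{Almost periodicity}
Let $p$ be a definable type on $G$, and let $a\models p$. For definable $Z\sq G$, put
\[Z^p=\{g\in G:ga\in\mu Z\}=\bigcap_{U\text{ basic}}\{g\in G:UZ\in gp\}.\]
This set is definable, uniformly in $Z$. It is closed, since each term of the intersection is a union of cosets of an open subgroup. For $g\in G$ we have
\begin{equation}\label{dagger}
ga\in V_tZ\iff g\in V_tZ^p.
\end{equation}
The forward direction is Lemma~\ref{limit}, and the converse holds because $V_tV_0=V_t$.

\begin{proposition}\label{ap}
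There are $n<\omega$ and an $M$-definable map $f:K^n\to G$ such that the type $p=f_*r_n$ has $n$ scales, and $Z^p$ is empty or syndetic for every definable $Z\sq G$.
\end{proposition}
\begin{proof}
Choose $f$ such that $p=f_*r_n$ has $n$ scales, with $n$ as large as possible. This can be done because $n=0$ is possible and $n\le\dpr(G)<\infty$.

Suppose some $Z^p$ is neither empty nor syndetic. This is an $M$-definable condition on the parameters of $Z$, so we may take $Z$ over $M$. By \eqref{dagger}, the function $\delta$ of Lemma~\ref{step} equals $d_{Z^p}$, which is everywhere defined and unbounded. Apply Skolem functions to a real $M$-definable set mapping onto $G$. This gives an $M$-definable $c:K\to G$ with $\delta(c(x))\ge v(x)$ for $x\ne0$. By Lemma~\ref{step}, the type $(c_*r)*p$ has $n+1$ scales. It is the image of $r_{n+1}$ under $(x,y)\mapsto c(x)f(y)$, contradicting the choice of $n$.
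\end{proof}

Fix these $n$, $f$ and $p$ for the rest of the section. Fix $\tau\models r_n$, and put $a=f(\tau)$.

\begin{lemma}\label{uniform}
Let $(Z_y)_y$ be a definable family of members of $p$. There is $t$ such that $V_tZ_y^p=G$ for all $y$.
\end{lemma}
\begin{proof}
Each $Z_y^p$ contains $1$, so it is syndetic. By \eqref{dagger} and the left $V_0$-invariance of $V_sZ_y$,
\[G\setminus V_sZ_y^p=(G\setminus V_sZ_y)^p.\]
So this set too is syndetic whenever it is non-empty.

Suppose that no $t$ works. We construct sets $A_1,A_2,\ldots$ in the definable family $(V_sZ_y^p)_{s,y}$, and elements $s_k\in\Gamma$, such that for every $g\in G$ the set $V_{s_k}g$ realizes all $2^k$ patterns of membership in $A_1,\ldots,A_k$. This will contradict NIP.

Start with $s_0=0$. Given $s=s_k$, choose $s'$ with $V_sV_s\sq V_{s'}$, and then $y$ with $V_{s'}Z_y^p\ne G$. Put $A_{k+1}=V_sZ_y^p$. Then
\[h\in Z_y^p\implies V_sh\sq A_{k+1},\qquad h\notin V_{s'}Z_y^p\implies V_sh\cap A_{k+1}=\varnothing.\]
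Both conditions on $h$ define syndetic sets. So there is $u$ such that every $V_ug$ contains elements $h$ of both kinds. Choose $s_{k+1}$ with $V_sV_u\sq V_{s_{k+1}}$.
\end{proof}

\subsection{The stabilizer}
The $\mu$-stabilizer of $p$ is
\[S=\{g\in G:ga\in\mu a'\text{ for some }a'\models p\}=\bigcap_{Z\in p}Z^p,\]
where the second equality holds by saturation of $\Mm'$. Put $Z_{m,\gamma}=f(C_{m!,\gamma})$ and
\[H_m=\{g\in G:Z_{j,\gamma}^p\,g=Z_{j,\gamma}^p\text{ for all }1\le j\le m\text{ and }\gamma\ge0\}.\]
The $H_m$ form a decreasing sequence of $M$-definable subgroups.

\begin{lemma}\label{stab}
$S=\bigcap_mH_m$, and $S$ is syndetic.
\end{lemma}
\begin{proof}
Let $g\in S$, say $ga\in\mu a'$ with $a'\models p$. For $h\in G$ and definable $Z$,
\[hg\in Z^p\iff ha'\in\mu Z\iff h\in Z^p.\]
Hence $S\sq H_m$. Put $Y_m=\bigcap_\gamma Z_{m,\gamma}^p$. Since $1\in Z_{m,\gamma}^p$, we have $H_m\sq Y_m$. Lemma~\ref{basis} gives $\bigcap_mY_m=S$, and the first claim follows.

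By Lemma~\ref{uniform} for each $m$, and saturation, there is a single $t$ with $V_tZ_{m,\gamma}^p=G$ for all $m$ and $\gamma$. Fix $g\in G$. The sets $V_tg\cap Z_{m,\gamma}^p$ are closed and non-empty, and they decrease with $\gamma$. As $V_tg$ is definably compact, it meets $Y_m$. The $Y_m$ are definable and decreasing, so $V_tg$ meets $S$ by saturation.
\end{proof}

Let $H=H_1$. This is a syndetic $M$-definable subgroup. The set $X_0=f(K^n)$ has dp-rank at most $n$, and $H\sq Z_{1,0}^p\sq X_0^p$.

\begin{lemma}\label{minimal}
If a definable subgroup $E\sq H$ is syndetic in $G$, then it has finite index in $H$.
\end{lemma}
\begin{proof}
Suppose not, and fix $\ell<\omega$. Take $k_0,\ldots,k_{\ell-1}\in H$ in distinct left cosets of $E$. These cosets are closed, so for some basic $U$ the double cosets $Uk_jE$ are pairwise disjoint. Choose $s$ with $V_0k_j\sq V_s$ for all $j$.

Let $Z_1,\ldots,Z_n$ witness that $p$ has $n$ scales. By Remark~\ref{spread} they spread $E$. Take a pattern $(I_{i,j}),(x_\eta)$ in $E$ for $s$ and $\ell$. Since $k_jx_\eta\in H\sq X_0^p$, there is a point
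\[z_{j,\eta}\in\mu k_jx_\eta\cap X_0(\Mm')a^{-1}.\]
It lies in $Uk_jE$. It also lies in $V_sx_\eta$, so $d_{Z_i}(z_{j,\eta})\in I_{i,\eta(i)}$ for all $i$.

We have found an ict-pattern in $X_0a^{-1}$ with $n+1$ rows and $\ell$ columns, whose formulas do not depend on $\ell$. By compactness $\dpr(X_0)\ge n+1$, which is impossible.
\end{proof}

\begin{proposition}\label{isdfg}
$H$ has \dfg.
\end{proposition}
\begin{proof}
We first move $p$ into $H$. Take $t$ with $G=V_tH$. In the model $\dcl^\eq(\Mm\tau)$, write $a=k'b$ with $k'\in V_t$ and $b\in H$. Both $k'$ and $b$ have definable types over $\Mm$. By Lemma~\ref{limit}, $k'\in\mu k$ for some $k\in G$, so $b\in\mu k^{-1}a$. Put $q=\tp(b/\Mm)$ and $S'=k^{-1}Sk$. The definition of $S$ gives
\begin{equation}\label{almost}
g\in S'\implies gb\in\mu b'\text{ for some }b'\models q.
\end{equation}
As $b,b'\in H$ and $H$ is closed, it follows that $S'\sq H$. The group $S'$ is syndetic, and it is the intersection of the definable groups $H\cap k^{-1}H_mk$. These have finite index in $H$ by Lemma~\ref{minimal}. Hence $H^0\sq S'$. Moreover, we may replace $\mu$ in \eqref{almost} by $\mu\cap H(\Mm')=\mu_H$.

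It now suffices to show that every element of $\mu_Hb$ realizes $q$. The same will then hold for $\mu_Hb'$ whenever $b'\models q$, and \eqref{almost} will make $q$ invariant under $H^0$.

Otherwise there is $X\in q$ such that $\mu_Hb'$ meets both $X$ and its complement, for every $b'\models q$. By \eqref{almost}, $\mu_Hg$ then meets both $Xb^{-1}$ and its complement, for every $g\in H^0$. Now $H^0$ is the intersection of a small family of open definable subgroups of $H$, so it is open in $H$ by saturation. Lemma~\ref{homog}, applied to the group $H$, gives a non-empty open definable $O'\sq H^0$ such that $O'(\Mm')$ is inside $Xb^{-1}$ or disjoint from it. But $\mu_Hg\sq O'(\Mm')$ for any $g\in O'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(1)]
The $M$-definable subgroup $H$ is syndetic and has \dfg. The other two assertions follow from Lemma~\ref{fix}(2) and (3).
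\end{proof}

\section{Compactness and amenability}\label{amen}
A definable set is \emph{generic} if finitely many of its left translates cover $G$. The proof below follows the strategy of Peterzil and Pillay \cite{PP}, in the form used in \cite[Proposition~15]{Zhang}. There an invariant measure is assumed. Here Proposition~\ref{php} takes its place.

\begin{proof}[Proof of Theorem~\ref{th1}(3)]
Suppose a type $p$ witnesses \fsg{} over a small model $M'$. Choose $t$ with $G(M')\sq V_t$. Then $p$ contains every left translate of $V_t$. Any two of these translates meet, so $G=V_tV_t$ is bounded, hence definably compact.

Conversely, suppose $G$ is definably compact. Then $G=V_t$ for some $t\in\Gamma(M)$. We show that every generic set $X$ meets $G(M)$.

First, the interior $O$ of $X$ is generic. Write $G$ as a finite union $\bigcup_ig_iX$, and put $Y=G\setminus\bigcup_ig_iO$. This closed set lies in $\bigcup_ig_i(X\setminus O)$, so it has empty interior by Lemma~\ref{homog}. Let $M'\supseteq M$ be a small model defining $Y$. By the same lemma, finitely many sets $xY^{-1}$ never cover $G$. So by saturation there is $h\in G$ with $hY\cap G(M')=\varnothing$. By Lemma~\ref{points}, $hY$ divides over $M'$. Its conjugates over $M'$ are left translates of $Y$, so finitely many left translates of $Y$ have empty intersection. Thus $O$ is generic.

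For basic $U$, let $O_U=\{x:xU\sq O\}$. These clopen sets form an upward directed definable family with union $O$. By definable compactness, some $O_U$ is generic. Say $k$ left translates of it cover $G$; the same is then true of each of its conjugates over $M$. Any $\ell$ of these conjugates are right invariant under a common open definable subgroup. By Proposition~\ref{php}, at least $\ell/k$ of them have a common point. Therefore $O_U$ does not divide over $M$, and it meets $G(M)$ by Lemma~\ref{points}.

Finally, consider the sets $G\setminus gX$, where $g\in G$ and $X$ is a definable set missing $G(M)$. They have the finite intersection property, since a finite union of such sets $X$ is not generic. Any global type containing them has all its left translates finitely satisfiable in $M$.
\end{proof}

\begin{proposition}\label{normal}
Let $H$ be a syndetic definable \dfg{} subgroup of $G$. If $G$ is definably amenable, then $H^0$ is normal in $G$.
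\end{proposition}
\begin{proof}
Let $q$ be an $H^0$-invariant definable type concentrating on $H^0$. A definable subgroup of $G$ belongs to $q$ if and only if it contains $H^0$. By Lemma~\ref{fix}(3), the normalizer of $H^0$ is
\[P=\{g\in G:H^0\sq gHg^{-1}\}=\{g\in G:gHg^{-1}\in q\}.\]
So $P$ is a definable subgroup containing $H$, and it is closed.

Suppose $g\in G\setminus P$. Choose a basic $U$ with $UgU\cap P=\varnothing$, so that $UP\cap gUP=\varnothing$. Choose $t$ with $G=V_tH$. Enlarge $M$ so that all these objects, and $q$, are defined over it. As $G$ is definably amenable and $T$ is NIP, there is a global type $u$ on $G$ no left translate of which forks over $M$ \cite[\S5]{HP}. The set $UP$ cannot belong to both $u$ and $g^{-1}u$. So we may assume that $u$ contains the closed set $X=G\setminus UP$.

Let $h\in H$ realize $q|M$. Then $h^{-1}X$ does not divide over $M$. Its conjugates over $M$ are unions of left cosets of $H$, and every such coset meets $V_t$. Hence $h^{-1}X\cap V_t$ does not divide over $M$ either. Lemma~\ref{points} gives $x\in G(M)$ with $hx\in X$. Since $h\models q|M$, the right translate $qx$ contains $X$.

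But $qx$ is a left $H^0$-invariant definable type. By Lemma~\ref{fix}(1), it concentrates on $\mu kH$ for some $k\in P$. So it contains $UP$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(2)]
Proposition~\ref{normal} shows that (a) implies (b).

Assume (b), and let $L=\bigcap_{g\in G}gHg^{-1}$. This normal $M$-definable subgroup contains $H^0$, so it has finite index in $H$. Thus it is syndetic and has \dfg. The group $G/L$ is definably compact, and it has \fsg{} by part (3). This gives (c).

The implication from (c) to (a) is standard. The \fsg{} group $C$ has a left invariant Keisler measure $\lambda$ \cite{HPP}. Let $q$ be an $L^0$-invariant definable type on $L$. For definable $X\sq G$, the definable subgroup
\[E=\{e\in L:\forall g\in G\ (X\in geq\leftrightarrow X\in gq)\}\]
has finite index in $L$. Let $F_X(gL)$ be the proportion of cosets $eE\in L/E$ with $X\in geq$. This function on $C$ has finite image and definable fibers, and $X\mapsto\int F_X\,d\lambda$ is a left invariant Keisler measure on $G$.
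\end{proof}

\section{Chains and connected components}\label{cons}
\begin{proof}[Proof of Theorem~\ref{th2}(1)]
We construct a definable type $p_i$ concentrating on $Y_i$ which has $i$ scales as a type on $G$. Let $p_0=\tp(1/\Mm)$. By Lemma~\ref{fix}(2), $Y_i$ is not syndetic in $Y_{i+1}$, so $d_{Y_i}$ is unbounded on $Y_{i+1}$. As in Proposition~\ref{ap}, Skolem functions give a definable type $q$ on $Y_{i+1}$ containing $d_{Y_i}(x)>t$ for all $t$. For the type $p_i$ and the set $Z=Y_i$, the function $\delta$ of Lemma~\ref{step} is $d_{Y_i}$. So we can take $p_{i+1}=q*p_i$. As $H$ is syndetic, Remark~\ref{spread} gives $k\le\dpr(H)$.
\end{proof}

For abelian $G$, the construction of \cite[Corollary~5.11]{JY} produces a chain $(Y_i:i<\alpha)$ of \dfg{} subgroups, where $\alpha\le\omega$, $Y_0=0$ and $\dpr(Y_{i+1}/Y_i)=1$. If $\alpha$ is finite, then $G/Y_{\alpha-1}$ is definably compact. We can now compute $\alpha$.

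\begin{corollary}
For any such chain, $\alpha=\dpr(H)+1$.
\end{corollary}
\begin{proof}
Theorem~\ref{th2}(1) gives $\alpha\le\dpr(H)+1$. So $Y_{\alpha-1}$ is a syndetic \dfg{} subgroup, and it is commensurable with $H$. By subadditivity, $\dpr(H)=\dpr(Y_{\alpha-1})\le\alpha-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(2)]
We must show that the compact group $G/G^{00}$ is profinite. By the Peter--Weyl theorem, it suffices to show that each continuous finite-dimensional unitary representation $\rho$ of it has finite image. View $\rho$ as a map on $G$. If $L$ is a definable subgroup with $L^0=L^{00}$, then $\rho(L)$ is finite, being a continuous image of a profinite group in a Lie group.

An $H^0$-invariant type on $H$ concentrates on a single coset of $H^{00}$, so $H^0=H^{00}$.

Next let $U=V_0$. The group $U(M)$ is compact by Proposition~\ref{top}(2), so $M$-definable open subgroups of $U$ have finite index. The group $U^{00}$ is the intersection of the sets $XX^{-1}$, where $U^{00}\sq X\sq U$ and $X$ is $M$-definable. Such an $X$ is generic in $U$, so it has interior. Then $XX^{-1}$ contains an $M$-definable open subgroup, and hence contains $U^0$. Thus $U^0=U^{00}$.

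Finally, $G=V_tH$ for some $t\in\Gamma(M)$. As $V_t(M)$ is compact, $V_t$ is a finite union of left cosets of $U$. Since $\rho(U)$ and $\rho(H)$ are finite, so is $\rho(G)$.
\end{proof}

\section{Distal theories}\label{distal}
\begin{proof}[Proof of Theorem~\ref{th3}]
Let $F\prec\Qp$ be the field of $p$-adic algebraic numbers. Fix $\alpha\in\Zz_p\setminus F$, and expand $F$ by a predicate for the additive group
\[G=\{(x,y)\in F^2:y-\alpha x\in\Zz_p\}.\]
This set is externally definable, so the expansion is dp-minimal \cite[Proposition~2.2]{JSW}. In a non-constant totally indiscernible sequence of field elements, all the values $v(a_i-a_j)$ with $i\ne j$ would agree. This is impossible with a finite residue field. So every generically stable type in the field sort is realized, and the theory is distal by \cite[Corollary~2.30]{Sdistal}.

For $\gamma\ge0$, let $G_\gamma$ be the scalar multiple $cG$, where $v(c)=\gamma$. This is the subgroup defined by $v(y-\alpha x)\ge\gamma$. We have $[G_\gamma:G_{\gamma+1}]=p$, and $\bigcap_\gamma G_\gamma=0$ because $\alpha\notin F$. These statements transfer to a monster model. So does induction for definable subsets of the value group, since $vF=\Zz$.

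Work in that monster model, and let $q$ be a definable global type on $G$. The set of $\gamma\ge0$ such that $q$ concentrates on a coset of $G_\gamma$ is definable, contains $0$, and is closed under successor. So it contains every $\gamma\ge0$, and the stabilizer of $q$ lies in $\bigcap_\gamma G_\gamma=0$. Hence any definable \dfg{} subgroup $L$ has $L^0=0$. It is then finite, and it is trivial because $G$ is torsion-free.

The first projection maps $G$ onto the field, since $F$ is dense in $\Qp$. Given a small model, take a ball $B$ around $0$ containing it. Every type on $G$ finitely satisfiable in that model contains the formula $x\in B$. Its translate by any $(x_0,y_0)\in G$ with $x_0\notin B$ does not. So $G$ does not have \fsg.
\end{proof}

This group is abelian, hence definably amenable, but it is not an extension of an \fsg{} group by a \dfg{} group. The structure is not $P$-minimal: it defines the chain of balls around $\alpha$, whose intersection is empty. We do not know whether Theorem~\ref{th1} holds in $P$-minimal theories without definable Skolem functions.

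\appendix
\section{The canonical topology}\label{apptop}
We prove Proposition~\ref{top} by constructing $\mu$ first. Related constructions appear in \cite{Jtop,HHP}.

By Fact~\ref{facts}(2), dimension extends to $\Mm^\eq$. It is additive, monotone in the base and definable in families, and it satisfies extension; see \cite{Gag} and \cite[\S2]{Jtop}. A point $e$ of an $A$-definable set $X$ is \emph{generic over $A$} if $\dim(e/A)=\dim X$.

Let $\mathfrak B$ be the set of codes of balls in $\Mm$. The pairs $(c,c')$ for which $c+c'\Oo$ is a given ball form an open subset of $K^2$. So elements of $\mathfrak B$ have dimension $0$, and naming finitely many of them changes no dimensions.

For $e\in\Mm^\eq$ and small $A$, let $\nu_A(e)$ be the set of realizations of $\tp(e/A\mathfrak B)$ in $\Mm'$. For any $A$-definable function $f$,
\begin{equation}\label{push}
f(\nu_A(e))=\nu_A(f(e)).
\end{equation}
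If $b$ is generic over $A$ in an $A$-definable set $D\sq K^m$, then
\begin{equation}\label{real}
\nu_A(b)=\bigcap\{(D\cap Q)(\Mm'):Q\text{ a cube containing }b\}.
\end{equation}
The inclusion $\sq$ is clear. Conversely, let $Y\ni b$ be $A\mathfrak B$-definable. By dimension, $b\notin\partial(D\setminus Y)$, so $D\cap Q\sq Y$ for some cube $Q\ni b$.

\begin{lemma}\label{nu}\leavevmode
\begin{enumerate}
\item If $A\sq A'$ and $\dim(e/A')=\dim(e/A)$, then $\nu_{A'}(e)=\nu_A(e)$.
\item If $\dim(e,e'/A)=\dim(e/A)+\dim(e'/A)$, then $\nu_A(e,e')=\nu_A(e)\times\nu_A(e')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For real tuples, use \eqref{real}, with the same set $D$ for both bases in (1) and with a product $D\times D'$ in (2). In general, take real tuples $b,b'$ with $e\in\dcl^\eq(b)$ and $e'\in\dcl^\eq(b')$. By extension, we can arrange $\dim(b/A'e)=\dim(b/Ae)$ in (1). In (2) we can arrange $\dim(b/Aee')=\dim(b/Ae)$ and $\dim(b'/Abe')=\dim(b'/Ae')$. By additivity the real tuples satisfy the hypothesis, and we conclude by \eqref{push}.
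\end{proof}

\begin{proof}[Proof of Proposition~\ref{top}]
Let $d=\dim G$ and $\nu=\nu_M$.

\emph{The group $\mu$.} Let $e\in G$, and let $g\in G$ be generic over $Me$. By Lemma~\ref{nu}(1) and \eqref{push},
\[\nu(ge)=\nu(g)e,\qquad\nu(eg)=e\nu(g).\]
If $g,g'$ are independent generics, the first identity with $e=g^{-1}g'$ gives $\nu(g)g^{-1}=\nu(g')g'^{-1}$. Any two generics are independent from a third, so $\mu:=\nu(g)g^{-1}$ does not depend on the generic $g$. By Lemma~\ref{nu}(1) it does not depend on $M$. The second identity shows that $G$ normalizes $\mu$. For independent generics $g,g'$, Lemma~\ref{nu}(2) gives
\[\mu gg'^{-1}=\nu(gg'^{-1})=\nu(g)\nu(g')^{-1}=\mu\mu^{-1}gg'^{-1},\]
so $\mu$ is a group.

For any $e\in G$ and small $A\supseteq M$, take $g$ generic over $Ae$. Then $\nu_A(e)g=\nu_{Ag}(eg)\sq\nu(eg)=\mu eg$. Thus
\begin{equation}\label{inside}
\nu_A(e)\sq\mu e.
\end{equation}

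\emph{The topology and the chart.} Write a generic $g$ as $\pi(b)$, with $\pi:K^m\to G$ definable over $M$. By Skolem functions, $\acl$ and $\dcl$ agree on real tuples, so we may assume $\dim(b/M)=m$. By \eqref{push}, \eqref{real} and saturation, $\mu$ is the intersection of the sets $\pi(Q)(\Mm')g^{-1}$, for cubes $Q\ni b$. Since $\mu$ is a group normalized by $G$, compactness shows that the sets $\pi(Q)g^{-1}$ are a neighborhood basis of $1$ for a group topology. This topology has a definable basis and is $\Aut(\Mm/M)$-invariant.

By \eqref{push}--\eqref{inside}, an $A$-definable map from a real set to $G$ is continuous at every point generic over $A$. In particular $\pi$ is continuous at $b$. It also sends neighborhoods of $b$ to neighborhoods of $\pi(b)$, and by additivity its fiber through $b$ has dimension at most $m-d$. These three conditions on $b$ are $M$-definable, so they hold throughout some cube $Q_0\ni b$. This proves (3).

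\emph{Frontiers.} We claim that $\dim\partial X<\dim X$ for non-empty definable $X\sq G$. Let $A\supseteq M$ define $X$ and $Q_0$, and let $e\in\partial X$. Take $c\in Q_0$ generic over $Ae$. Put $h=e^{-1}\pi(c)$ and $D=Q_0\cap\pi^{-1}(Xh)$. As $\pi$ is open on $Q_0$, we have $c\in\partial D$. The pairs $(c,e)$ and $(c,h)$ are interdefinable over $A$, so
\[m+\dim(e/A)-d\le\dim(c/Ah)<\dim D\le\dim X+m-d.\]
This proves the claim.

The frontier of a definable subgroup $L$ is a union of cosets of $L$, so it is empty. Taking $L=\{1\}$ shows that $G$ is Hausdorff. Let $e$ be generic in $L$ over a model $A\supseteq M$ defining $L$. By \eqref{inside}, $\nu_A(e)\sq L(\Mm')\cap\mu e$. The proof of \eqref{real}, using the claim, gives the reverse inclusion. So $\mu_L=\mu\cap L(\Mm')$. If $L$ is normal, the quotient map sends generics to generics, so it maps $\mu$ onto $\mu_{G/L}$ by \eqref{push}. It is therefore continuous and open. This proves (4).

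\emph{Open subgroups.} Let $W=\pi(Q)g^{-1}$, where $b\in Q\sq Q_0$. This set is open and definably compact. As $W'$ ranges over sets of the same form, the closed sets $W\cap\overline{(G\setminus W)W'^{-1}}$ form a chain with empty intersection. So $WW'\sq W$ for some $W'$. The subgroup $\{x:Wx=W\}$ then contains $W'\cap W'^{-1}$ and lies in $W$. These subgroups give the basis in (1). Each is closed in some $W$, so it is a continuous image of a closed bounded set.

\emph{The exhaustion.} Let $f:D\to G$ be definable, with $D\sq K^n$. We show by induction on $\dim D$ that $f(D)$ is the union of an increasing definable family $(P_t)_{t\ge0}$ of continuous images of closed bounded sets. Note that such images are closed under finite unions, products and inverses.

Let $E$ be the closure of the union of $\partial D$ and the set of discontinuities of $f$. Then $\dim E<\dim D$, so induction handles $D\cap E$. The set $D\setminus E=\overline D\setminus E$ is the increasing union of the closed bounded sets
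\[\{x\in\overline D: v(x_i)\ge-t\text{ for all $i$, and the cube of radius $t$ around $x$ misses }E\},\]
and $f$ is continuous on each of them. This completes the induction.

Now take $f$ surjective. Let $V_0$ be a basic subgroup, and put $V_t=V_0(P_t\cup P_t^{-1}\cup\{1\})V_0$ for $t>0$. This gives (2). The properties required in (1) and (2) are $M$-definable conditions on the parameters of the families, so these parameters can be found in $M$.
\end{proof}

\begin{remark}
In $\pCF$, the admissible topology of \cite{Jtop} makes $G$ the image of a definable manifold under a continuous open map. Let $\mu'$ be its infinitesimal subgroup. At a generic point of a chart of the manifold, \eqref{push}--\eqref{inside} give $\mu'\sq\mu$. At a point above a generic of $G$, \eqref{push} and continuity give $\mu\sq\mu'$. So the two topologies agree.
\end{remark}

\section{A pigeonhole principle}\label{appcount}
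\begin{proposition}\label{php}
Let $G$ be a definably compact group and $U$ an open definable subgroup. Let $X_1,\ldots,X_\ell$ be definable subsets of $G/U$, each having $k$ left translates which cover $G/U$. Then some point lies in at least $\ell/k$ of the $X_i$.
\end{proposition}

Over $\Qp$ the set $G/U$ is finite, and one just counts. But $T$ need not have a model on a local field. We count one variable at a time, in the spirit of \cite{CL}, and then prove that the order of summation does not matter.

\begin{proof}
The group $G$ is a continuous image of a closed definable subset of some $\Oo^m$. The induced map to $G/U$ is locally constant. Apply Lemma~\ref{konig} to the cubes on which it takes more than one value. It follows that there are no such cubes of radius $\gamma$, for some $\gamma\ge0$. So there is a definable surjection $\pi:D\to G/U$ with $D\sq R^m$, where $R=\Oo/\{x:v(x)\ge\gamma\}$.

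The conclusion is first-order, so we may work in any model containing the parameters. By the Keisler--Shelah theorem, we may choose one whose field is an ultrapower of a finite extension $F$ of $\Qp$. Then $\Gamma={}^*\Zz$ and $R$ is hyperfinite. By Fact~\ref{facts}(4), definable subsets of $K\times\Gamma^j$ are internal.

A \emph{$\Gamma$-function} on a definable set $X$ is a function $\Phi\circ\alpha$, where $\alpha:X\to\Gamma^j$ is definable and $\Phi:\Gamma^j\to{}^*\Rr$ is internal. These functions form a ring containing the indicator functions of definable sets.

\emph{Claim 1. If $f$ is a $\Gamma$-function on $X\times R$, then each $f(x,-)$ is internal, and $x\mapsto\sum_{y\in R}f(x,y)$ is a $\Gamma$-function.}

The first assertion is Fact~\ref{facts}(4). Write $f=\Phi\circ\alpha$, and let $Y_{x,n}=\{y\in R:\alpha(x,y)=n\}$. By $P$-minimality and compactness, the preimages of these sets in $\Oo$ all belong to one family $(Y'_z)_z$ which is $\varnothing$-definable in the pure field. By cell decomposition in $F$ \cite{Denef}, the Haar measure of $Y'_z$ depends only on a tuple $\beta'(z)$ of value group elements, with $\beta'$ definable in the pure valued field.

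Non-empty definable subsets of powers of $\Gamma$ admit definable choice. So we can definably choose one value $\beta(x,n)$ of $\beta'(z)$, among the $z$ which represent $Y_{x,n}$. Then $|Y_{x,n}|=\Psi(\beta(x,n))$ for an internal function $\Psi$. By Fact~\ref{facts}(3), compactness and definable choice, we can write $\beta(x,n)=B(b(x),n)$. Here $B$ is a Presburger function and $b$ is a definable map to a power of $\Gamma$. Therefore
\[\sum_{y\in R}f(x,y)=\sum_n\Phi(n)\,\Psi(B(b(x),n)).\]
The sum on the right has hyperfinite support and is an internal function of $b(x)$. This proves Claim 1.

\emph{Claim 2. If $f$ is a $\Gamma$-function on $R^2$, then $\sum_x\sum_yf(x,y)=\sum_y\sum_xf(x,y)$.}

For a cube $Q\sq R^2$, of radius between $0$ and $\gamma$, let $\Delta(Q)$ be the difference of the two iterated sums over $Q$. By Claim 1, $\Delta$ is a $\Gamma$-function of $Q$, say $\Delta=\Phi\circ\alpha$. The set of pairs $(\operatorname{radius}(Q),\alpha(Q))$ is definable, hence internal. So the set of radii of cubes with $\Delta(Q)\ne0$ is internal.

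If this set is non-empty, take such a cube $Q$ of largest radius. The radius is not $\gamma$, since cubes of radius $\gamma$ are single points. So $\Delta(Q)$ is the sum of $\Delta$ over the children of $Q$, which is $0$. This contradiction proves Claim 2.

By the two claims, iterated sums of $\Gamma$-functions over powers of $R$ are defined and independent of the order of summation. They are linear and monotone. For $s\in G/U$, let $c(s)\ge1$ be the sum of the indicator function of $\pi^{-1}(s)$. Put $w(x)=1/c(\pi(x))$ on $D$, and $w=0$ elsewhere. Then $w$ is a $\Gamma$-function with sum $1$ on each fiber of $\pi$. For definable $X\sq G/U$, set
\[\#X=\sum_{\pi(x)\in X}w(x).\]
This is finitely additive and non-negative, and $\#(G/U)\ge1$.

Given $g\in G$, sum $w(x)w(y)$ over the pairs with $\pi(x)\in X$ and $\pi(y)=g\pi(x)$. Summing over $y$ first gives $\#X$, and summing over $x$ first gives $\#(gX)$. So $\#$ is translation invariant, and $\#X_i\ge\#(G/U)/k$ for each $i$. If no point lies in more than $j$ of the $X_i$, then $\sum_i\#X_i\le j\cdot\#(G/U)$. Hence $j\ge\ell/k$.
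\end{proof}

\end{document}
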